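\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\numberwithin{equation}{section}

\title{On the number of radial self-similar solutions of the semilinear heat equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bfseries Abstract.}
The profiles of backward self-similar solutions of $u_t=\Delta u+u^p$ satisfy
\[
\Delta w-y\cdot\nabla w/2-w/(p-1)+w^p=0,\quad y\in\R^N.
\]
Pol\'a\v cik and Quittner proved that the positive radial profiles form a countably infinite set if $p$ lies between the Sobolev exponent $p_S$ and the Joseph-Lundgren exponent $p_{JL}$, and a finite set if $p$ lies between $p_{JL}$ and the Lepin exponent. We give a short, self-contained proof of their theorem. The main step uses only a Wronskian identity, the convexity of the nonlinearity, and the sign of one integral. It also gives finiteness for $p=p_{JL}$, a case which they left open.}
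\end{quote}

\emph{Key words}: Semilinear heat equation, self-similar profiles, singular solution, Wronskian, Laguerre polynomials

\emph{AMS Classification:} 35K57, 35C06, 35B44, 34B40

\tableofcontents

\section{Introduction}

This paper is about the number of radial backward self-similar solutions of
\begin{equation}\label{heat}
u_t=\Delta u+u^p,\quad x\in\R^N,
\end{equation}
with $p>1$. The function $u=(T-t)^{-1/(p-1)}w(|x|/\sqrt{T-t})$ is a positive classical solution of \eqref{heat} for $t<T$ exactly when its profile $w\in C^1[0,\infty)$ satisfies
\begin{align}
w_{rr}+\Bigl(\frac{N-1}r-\frac r2\Bigr)w_r-\frac w{p-1}+w^p&=0,\quad r>0,\label{w}\\
w_r(0)=0,\quad w&>0.\label{cond}
\end{align}
Such profiles describe type-I blowup \cite{GK,Matos}, and information on how many there are enters the classification of entire and ancient solutions of \eqref{heat} in \cite{PQ2}.

The answer depends on the position of $p$ relative to the Sobolev, Joseph-Lundgren, and Lepin exponents
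\[
p_S:=\frac{N+2}{N-2},\qquad
p_{JL}:=1+4\,\frac{N-4+2\sqrt{N-1}}{(N-2)(N-10)},\qquad
p_L:=1+\frac6{N-10}.
\]
Here $p_S:=\infty$ for $N\le2$, and $p_{JL}=p_L:=\infty$ for $N\le10$. There is always the constant profile $\kappa:=(p-1)^{-1/(p-1)}$. No other exists if $p\le p_S$ \cite{GK} or $p>p_L$ \cite{Miz}. Nonconstant profiles exist for $p_S<p<p_L$, and there are infinitely many for $p_S<p<p_{JL}$; see \cite{BQ,CRS,FP,L88,L90,Troy}. Upper bounds were obtained by Pol\'a\v cik and Quittner \cite[Theorem 1.1]{PQ}: the set of profiles is at most countable for $p_S<p\le p_{JL}$ and finite for $p_{JL}<p<p_L$. They expected finiteness for $p=p_{JL}$ as well, but their method does not reach this exponent.

We give a simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $p_S<p<p_{JL}$, then the set of solutions of \eqref{w}, \eqref{cond} is countably infinite.
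\item[(ii)] If $N>10$ and $p\ge p_{JL}$, then this set is finite.
\end{itemize}
\end{theorem}

We use only textbook facts on ordinary differential equations and the analytic implicit function theorem. In particular, the existence of infinitely many solutions in (i) is proved here too.

The main difficulty is to show, for $p\ge p_{JL}$, that profiles do not accumulate at the singular solution. In \cite{PQ} this is done by comparing two shooting curves to second order at that solution. This requires uniform estimates of derivatives with respect to $w(0)$ as $w(0)\to\infty$, variation of constants formulas, and a separate study of the exponents for which the linearization has a zero eigenvalue. We instead take the Wronskian of a single profile with a solution $\psi$ of the linearized equation. By convexity, the nonlinear remainder near the origin has a favorable sign, so it need not be estimated at all. Accumulation then forces a weighted integral of $\psi^3$ to be nonpositive, whereas this integral is positive or $+\infty$. In the finite case, the positivity follows by induction from one integration by parts.

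Several ingredients come from earlier work. Shooting from both ends goes back to Lepin. The use of analyticity to get discreteness is from \cite{PQ}; we simplify it by prescribing the value of the outer solution at a finite point, which makes asymptotic expansions at infinity unnecessary. The cubic integral and its positivity in the finite case were also found in \cite{PQ}, with a different proof. Wronskians are a classical tool for \eqref{w}, cf.\ \cite{BE}, and it is well known that the infinitely many profiles in (i) arise from oscillations about the singular solution, cf.\ \cite{BQ,CRS,L88}.

Section \ref{prelim} contains three lemmas on solutions of \eqref{w}. In Section \ref{shoot} we identify the profiles locally with the zeros of an analytic function and prove statement (i). Statement (ii) is proved in Section \ref{sing}, and the finite cubic integral is treated in the appendix.

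\section{Notation and preliminaries}\label{prelim}

From now on, $N\ge3$ and $p>p_S$. Put
\[
\om(r):=r^{N-1}e^{-r^2/4},\qquad \cL w:=\om^{-1}(\om w')',\qquad
f(w):=|w|^{p-1}w-\frac w{p-1},
\]
so that \eqref{w} reads $\cL w+f(w)=0$. On $(0,\infty)$ the function $f$ is strictly convex, with $f(\kappa)=0$, $f'(\kappa)=1$, and $f<0$ on $(0,\kappa)$.

For $\al>0$, let $w(\cdot,\al)$ be the solution of $\cL w+f(w)=0$ with $w(0)=\al$, $w'(0)=0$. It is obtained by the contraction principle from
\[
w(r)=\al-\int_0^r\frac1{\om(t)}\int_0^t\om f(w)\,d\tau\,dt,
\]
and it is global by Gronwall's lemma, since $w'^2/2+\int_0^wf$ has derivative at most $rw'^2/2$. As an element of $C^1[0,R]$, it depends continuously on $\al$, and analytically where it is positive on $[0,R]$. We have to count the elements of
\[
\cS:=\{\al>0: w(\cdot,\al)>0\text{ on }[0,\infty)\}.
\]
This set is closed in $(0,\infty)$, because a nontrivial solution has no double zeros.

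The conclusions of the three lemmas below are essentially known (see \cite{Miz} for the first and third, and \cite{FP} for the second). The first two proofs use the polynomial
\[
P(r):=r^2-2N,\qquad \cL P=-P,
\]
whose positive zero we denote by $r_*:=\sqrt{2N}$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $\al\in\cS\setminus\{\kappa\}$, then $\al>\kappa$, and $w=w(\cdot,\al)$ satisfies $w<\kappa$ and $w'<0$ on $[r_*,\infty)$.
\item[(ii)] $\kappa$ is an isolated point of $\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $h:=w-\kappa$ and $g:=f(w)-h$. By convexity, $g>0$ except at the isolated zeros of $h$. Since $\cL h+h=-g$, we have
\begin{equation}\label{W}
W(r):=\om P^2(h/P)'=\om(h'P-hP')=-\int_0^r\om Pg\,dt.
\end{equation}
Thus $W(0)=0$, and $W$ is strictly increasing on $(0,r_*)$ and strictly decreasing on $(r_*,\infty)$. If $W$ were not positive on $(0,\infty)$, then $(h/P)'\le-C/(\om P^2)$ for large $r$, with $C>0$. This would give $h/P\to-\infty$, contrary to $h>-\kappa$. Hence $W>0$. In particular, $h(r_*)<0$, and $h/P$ is strictly increasing on $[0,r_*)$ and on $(r_*,\infty)$.

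Suppose that $h(r_1)\ge0$ for some $r_1>r_*$. Then $h>0$ and $h'>hP'/P>0$ on $(r_1,\infty)$. As $\int_r^\infty\om\ge r^{N-2}\int_r^\infty te^{-t^2/4}dt=2\om(r)/r$, the equation yields
\[
\om(r)w'(r)\ge\int_r^\infty\om f(w)\,dt\ge\frac{2\om(r)}r f(w(r))\quad(r>r_1).
\]
So $w'/f(w)\ge2/r$, which is impossible since $1/f$ is integrable at infinity. Therefore $w<\kappa$ on $[r_*,\infty)$, and $\om w'$ is strictly increasing there. It must stay negative, for otherwise $w$ would be unbounded.

Finally, if $\al<\kappa$, then $h/P>0$ on $[0,r_*)$, so $w<\kappa$ there. Then $(\om w')'>0$ on $(0,r_*)$ and $w'(r_*)>0$, a contradiction.

(ii) Suppose that $\al\to\kappa$ along a sequence in $\cS\setminus\{\kappa\}$. Then, locally uniformly, $h/(\al-\kappa)\to w_\al(\cdot,\kappa)=-P/(2N)$, and $g/(\al-\kappa)^2$ tends to a positive multiple of $P^2$. From \eqref{W} and $W>0$ we get $\int_0^r\om P^3\le0$ for every $r$. But $\om P=-(2r\om)'$, whence
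\[
\int_0^\infty\om P^3\,dr=8\int_0^\infty\om r^2P\,dr=8\int_0^\infty\om P^2\,dr>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{unique}
Let $R>r_*$. Two solutions of \eqref{w} on $[R,\infty)$ with values in $(0,\kappa)$ coincide if they agree at $R$.
\end{lemma}

\begin{proof}
Otherwise we can label them so that, for $d:=w_1-w_2$, the quotient $d/P$ attains a positive maximum in $(R,\infty)$; indeed, $d/P$ vanishes at $R$ and at infinity. At the maximum point, $\cL d=P(d/P)''-d\le-d$. On the other hand, $\cL d=f(w_2)-f(w_1)>-d$ there, since $f'<1$ on $(0,\kappa)$.
\end{proof}

We next introduce the singular solution $\phi_\infty$ of \eqref{w} and some positive constants:
\begin{gather*}
m:=\frac2{p-1},\qquad K:=m(N-2-m),\qquad \phi_\infty(r):=K^{1/(p-1)}r^{-m},\\
a:=N-2-2m,\qquad \mu:=(p-1)K=N-2+a.
\end{gather*}
The inequality $a^2\ge4\mu$ means that $a\ge2+2\sqrt{N-1}$, and therefore
\begin{equation}\label{JL}
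a^2\ge4\mu\iff p\ge p_{JL}.
\end{equation}
Let $s:=\log r$, and let a dot denote $d/ds$. The function $v(s,\al):=w(r,\al)/\phi_\infty(r)$ satisfies
\begin{equation}\label{v}
\ddot v+b(s)\dot v+K(|v|^{p-1}v-v)=0,\qquad b(s):=a-e^{2s}/2.
\end{equation}
As $s\to-\infty$, both $v$ and $\dot v$ are positive and tend to $0$.

\begin{lemma}\label{large}
As $\al\to\infty$, one has $v(\cdot,\al)\to1$ in $C^1_{loc}(\R)$. Given $R>0$, the function $w(\cdot,\al)$ is positive on $[0,R]$ for all large $\al$.
\end{lemma}

\begin{proof}
Let $s_*$ be the zero of $b$. The energy
\[
E:=\frac{\dot v^2}2+K\Bigl(\frac{|v|^{p+1}}{p+1}-\frac{v^2}2\Bigr)
\]
satisfies $\dot E=-b\dot v^2$. Hence it is nonincreasing and negative on $(-\infty,s_*]$, and so $v>0$ there. In the half-plane $v\ge0$, the energy is coercive and attains its minimum $E_*$ only at $(v,\dot v)=(1,0)$.

The function $\al^{-1}w(\al^{-1/m}r,\al)$ has initial value $1$ and solves \eqref{w} with the terms $-rw_r/2$ and $-w/(p-1)$ multiplied by $\al^{1-p}$. By continuous dependence on this parameter, $v(s-m^{-1}\log\al,\al)\to V(s)$ in $C^1_{loc}(\R)$. Here $V$ solves \eqref{v} with $b$ replaced by $a$, and $V$, $\dot V$ are positive and tend to $0$ as $s\to-\infty$. The energy of $V$ is nonincreasing and negative on $\R$. So $V>0$, and LaSalle's principle gives $(V,\dot V)\to(1,0)$ as $s\to\infty$.

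Given $\varepsilon>0$, choose $s_1$ at which the energy of $V$ is less than $E_*+\varepsilon$. For large $\al$, the energy of $v(\cdot,\al)$ is less than $E_*+\varepsilon$ at $s_1-m^{-1}\log\al$, hence also at $s_*$. Thus $(v,\dot v)(s_*,\al)\to(1,0)$, and both assertions follow by continuous dependence on initial data.
\end{proof}

We shall also write \eqref{v} as a linear equation for $h=v(\cdot,\al)-1$:
\begin{equation}\label{hlin}
\ddot h+b\dot h+\mu_\al(s)h=0,\qquad \mu_\al:=K\,\frac{|v|^{p-1}v-v}{v-1},
\end{equation}
where $\mu_\al:=\mu$ if $v=1$. By Lemma \ref{large}, $\mu_\al\to\mu$ locally uniformly as $\al\to\infty$.

\section{Shooting and the proof of Theorem \ref{main}(i)}\label{shoot}

\subsection{Solutions near $r=\infty$}

Let $w_0$ be either $\phi_\infty$ or $w(\cdot,\al_0)$ with $\al_0\in\cS\setminus\{\kappa\}$. We look for nearby solutions in the form $w_0(1+h)$. If $h>-1$, such a function solves \eqref{w} if and only if
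\begin{equation}\label{quot}
(\om w_0^2h')'+\om w_0^{p+1}F(h)=0,\qquad F(h):=(1+h)^p-1-h.
\end{equation}

\begin{lemma}\label{outer}
There are $R>r_*$, $\delta>0$, and an analytic map $\ze\mapsto h(\cdot,\ze)$ from $(-\delta,\delta)$ to the space $X$ of bounded continuous functions on $[R,\infty)$ with the following properties. One has $h(\cdot,0)=0$, $h(R,\ze)=\ze$, and
\begin{equation}\label{int}
\om(r)w_0^2(r)h_r(r,\ze)=\int_r^\infty\om w_0^{p+1}F(h)\,dt\quad(r\ge R),
\end{equation}
and $w_0(1+h(\cdot,\ze))$ is a solution of \eqref{w} on $[R,\infty)$ with values in $(0,\kappa)$.
\end{lemma}

\begin{proof}
Choose $r_1>r_*$ such that $w_0<\kappa$ and $w_0'<0$ on $[r_1,\infty)$. On this interval, $w_0\le-Cf(w_0)=C\cL w_0$ for some $C>0$. Consequently,
\[
k(r):=\frac1{\om w_0^2}\int_r^\infty\om w_0^{p+1}\,dt
\le\frac{Cw_0^{p-2}}{\om}\int_r^\infty(\om w_0')'\,dt\le-Cw_0^{p-2}w_0',
\]
so $k$ is integrable on $(r_1,\infty)$. Fix $R\ge r_1$ with $(p-1)\int_R^\infty k<1$. The linear operator
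\[
(\cK y)(r):=\int_R^r\frac1{\om(t)w_0^2(t)}\int_t^\infty\om w_0^{p+1}y\,d\tau\,dt
\]
on $X$ then has norm less than $1/(p-1)$. By the binomial series, the map $(\ze,h)\mapsto h-\ze-\cK F(h)$ is analytic for $\|h\|_X<1$. It vanishes at $(0,0)$, where its $h$-derivative $I-(p-1)\cK$ is invertible. By the analytic implicit function theorem \cite[Section 15]{D}, its zeros near $(0,0)$ form the graph of an analytic map $\ze\mapsto h(\cdot,\ze)$. Differentiating $h=\ze+\cK F(h)$ gives \eqref{int} and \eqref{quot}. Since $0<w_0\le w_0(R)<\kappa$, we have $0<w_0(1+h)<\kappa$ if $\delta$ is small.
\end{proof}

\subsection{The discreteness of $\cS$}

With $w_0$, $R$, $\delta$ as above, set
\begin{gather*}
\ze(\al):=\frac{w(R,\al)}{w_0(R)}-1,\qquad
\eta(\al):=\Bigl(\frac{w(\cdot,\al)}{w_0}\Bigr)'(R),\\
\cU:=\{\al>0:\ w(\cdot,\al)>0\text{ on }[0,R],\ |\ze(\al)|<\delta\}.
\end{gather*}
The set $\cU$ is open. By \eqref{int}, $h_r(R,\ze)$ is analytic in $\ze$, so the function
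\[
D(\al):=\eta(\al)-h_r(R,\ze(\al))
\]
is analytic on $\cU$.

\begin{lemma}\label{match}
A number $\al\in\cU$ belongs to $\cS$ if and only if $D(\al)=0$. In that case,
\begin{equation}\label{same}
w(\cdot,\al)=w_0\bigl(1+h(\cdot,\ze(\al))\bigr)\quad\text{on }[R,\infty).
\end{equation}
\end{lemma}

\begin{proof}
The two sides of \eqref{same} agree at $R$; in particular, $w(R,\al)<\kappa$ and $\al\ne\kappa$. If $D(\al)=0$, their derivatives agree at $R$ too, so \eqref{same} holds and $\al\in\cS$. If $\al\in\cS$, then \eqref{same} follows from Lemmas \ref{basic}(i) and \ref{unique}, and it implies $D(\al)=0$.
\end{proof}

\begin{proposition}\label{discrete}
Every bounded subset of $\cS$ is finite.
\end{proposition}

\begin{proof}
The set $\cS'$ of accumulation points of $\cS$ in $(0,\infty)$ is closed in $(0,\infty)$, and $\cS'\subset\cS\setminus\{\kappa\}$ by Lemma \ref{basic}(ii). Given $\al_0\in\cS'$, take $w_0=w(\cdot,\al_0)$. Then $\al_0\in\cU$, and the zeros of $D$ accumulate at $\al_0$. So $D$ vanishes on a neighborhood of $\al_0$, and this neighborhood lies in $\cS$. Thus $\cS'$ is also open. As $\kappa\notin\cS'$, it is empty. Since $\cS\subset[\kappa,\infty)$, the assertion follows.
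\end{proof}

It remains to decide whether $\cS$ is bounded. For the rest of the paper we take $w_0=\phi_\infty$. By Lemma \ref{large}, $\cU$ contains an interval $[\al^*,\infty)$, and $\ze(\al)\to0$ as $\al\to\infty$.

\subsection{The unboundedness of $\cS$ for $p<p_{JL}$}

Let $p<p_{JL}$. The vector $(1-v,\dot v)$ never vanishes, because $v\not\equiv1$. As a function of $(r,\al)$, it extends continuously to $r=0$ with the value $(1,0)$. It therefore has a polar angle $\theta(s,\al)$ which is continuous in both variables and tends to $0$ as $s\to-\infty$. By \eqref{hlin},
\[
\dot\theta=\sin^2\theta-b\sin\theta\cos\theta+\mu_\al\cos^2\theta.
\]
Since $\dot\theta=1$ whenever $\cos\theta=0$, the angle cannot drop by more than $\pi$ over any interval. By \eqref{JL}, the quadratic form on the right is positive definite if $(b,\mu_\al)$ is replaced by $(a,\mu)$. Hence there are $\gamma>0$ and $s_1<\log R$ such that, given any $s_2<s_1$, we have $\dot\theta\ge\gamma$ on $[s_2,s_1]$ for all large $\al$. Then $\theta(\log R,\al)\ge\gamma(s_1-s_2)-2\pi$. This shows that $\theta(\log R,\al)\to\infty$ as $\al\to\infty$.

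For all large integers $k$ we can thus find $\al_k>\al^*$ with $\theta(\log R,\al_k)=\pi/2+k\pi$, and $\al_k\to\infty$. We have $\ze(\al_k)=0$, so
\[
D(\al_k)=\eta(\al_k)=R^{-1}\dot v(\log R,\al_k)
\]
has the sign $(-1)^k$. Therefore $D$ has arbitrarily large zeros, and $\cS$ is unbounded by Lemma \ref{match}. Together with Proposition \ref{discrete}, this proves Theorem \ref{main}(i).

\section{The linearization at $\phi_\infty$ and the proof of Theorem \ref{main}(ii)}\label{sing}

In this section $p\ge p_{JL}$. Put $\rho(s):=\exp(as-e^{2s}/4)$, so that $\dot\rho=b\rho$. The linearization of \eqref{v} at $v=1$ is
\begin{equation}\label{psi}
\frac d{ds}(\rho\dot\psi)+\mu\rho\psi=0,\quad s\in\R.
\end{equation}

\begin{proposition}\label{cubic}
Let $\psi\not\equiv0$ be a solution of \eqref{psi} which is bounded as $s\to\infty$.
\begin{itemize}
\item[(i)] $\psi$ has no zeros near $-\infty$, and $\rho(|\psi|+|\dot\psi|)\to0$ as $s\to-\infty$.
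\item[(ii)] If $\psi>0$ near $-\infty$, then $\int_\R\rho\psi^3\,ds\in(0,\infty]$.
\end{itemize}
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By Proposition \ref{discrete}, it is enough to show that $\cS$ is bounded. Suppose that $\al_k\in\cS$ and $\al^*<\al_k\to\infty$. Let $h_k:=v(\cdot,\al_k)-1$ and $\ze_k:=\ze(\al_k)\to0$. By \eqref{same}, $h_k(s)=h(e^s,\ze_k)$ for $s\ge\log R$. Since $h_k\not\equiv0$, we have $\ze_k\ne0$. In the variable $s$, formula \eqref{int} reads
\begin{equation}\label{ints}
\rho(s)\dot h_k(s)=K\int_s^\infty\rho F(h_k)\,dt\quad(s\ge\log R).
\end{equation}

By Lemma \ref{outer}, $h_k/\ze_k$ converges uniformly on $[\log R,\infty)$ to a bounded function $\psi$ with $\psi(\log R)=1$. By \eqref{ints}, the derivatives converge locally uniformly, and
\begin{equation}\label{intpsi}
\rho(s)\dot\psi(s)=\mu\int_s^\infty\rho\psi\,dt.
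\end{equation}
So $\psi$ extends to a solution of \eqref{psi} on $\R$. Since $h_k/\ze_k$ solves \eqref{hlin} with $\mu_{\al_k}\to\mu$ locally uniformly, the convergence $h_k/\ze_k\to\psi$ is uniform on every interval $[s,\infty)$. Replacing $\psi$ and $\ze_k$ by $-\psi$ and $-\ze_k$ if necessary, we may assume by Proposition \ref{cubic}(i) that $\psi>0$ on some interval $(-\infty,s_0]$.

Consider the Wronskian $J_k:=\rho(\dot h_k\psi-h_k\dot\psi)$. By \eqref{v} and \eqref{psi},
\[
\dot J_k=-K\rho\psi\,q(h_k),\qquad q(h):=(1+h)^p-1-ph\ge0.
\]
For each $k$ we have $J_k(\infty)=0$, by \eqref{ints} and \eqref{intpsi}. We also have $J_k(-\infty)=0$, by Proposition \ref{cubic}(i) and because $(h_k,\dot h_k)\to(-1,0)$ as $s\to-\infty$. As $J_k$ is nonincreasing on $(-\infty,s_0]$, it follows that
\[
K\int_s^\infty\rho\psi\,q(h_k)\,dt=J_k(s)\le0\quad(s\le s_0).
\]
Fix $s\le s_0$, divide by $\ze_k^2$, and let $k\to\infty$. Since $q(h_k)/\ze_k^2\to p(p-1)\psi^2/2$ uniformly on $[s,\infty)$, we obtain $\int_s^\infty\rho\psi^3\,dt\le0$. For $s\to-\infty$ this contradicts Proposition \ref{cubic}(ii).
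\end{proof}

\begin{proof}[Proof of Proposition \ref{cubic}]
By \eqref{JL}, there are real numbers $0<A\le B$ with $A+B=c:=a/2$ and $AB=\mu/4$. We use the standard substitution $z=e^{2s}/4$, $\psi=z^{-A}\chi(z)$. Up to positive constant factors, $\rho$ equals $z^ce^{-z}$ and $ds$ equals $dz/z$. Equation \eqref{psi} becomes Kummer's equation
\begin{equation}\label{Kummer}
z\chi''+(1+B-A-z)\chi'+A\chi=0.
\end{equation}
It has the entire solution $M(z)=\sum_{n\ge0}M_nz^n$, where
\[
M_0=1,\qquad M_{n+1}=\frac{n-A}{(n+1)(n+1+B-A)}\,M_n.
\]

Suppose first that $\chi$ is not a multiple of $M$. Their Wronskian is a nonzero multiple of $z^{A-B-1}e^z$. Reduction of order shows that, as $z\to0$, one has $\chi'\sim Cz^{A-B-1}$ with $C\ne0$. Thus $\chi$ is asymptotic to a nonzero multiple of $z^{A-B}$ if $A<B$, and of $\log z$ if $A=B$. In both cases, for small $z$ and some $C_1,C_2>0$,
\[
C_1z^{-B}\le|\psi|\le|\psi|+|\dot\psi|\le C_2z^{-B}|\log z|.
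\]
This gives (i), since $c>B$. The integral in (ii) is $+\infty$, since $c<3B$.

Suppose now that $\chi$ is a multiple of $M$. Then $\chi(0)\ne0$ and $|\psi|+|\dot\psi|=O(z^{-A})$ as $z\to0$, which gives (i). If $A$ were not an integer, the coefficients $M_n$ would be nonzero and eventually of one sign. Then $|M(z)|$ would grow faster than any power of $z$, and $\psi$ would be unbounded as $s\to\infty$. So $A$ is a positive integer $j$, and $M$ is a polynomial of degree $j$. Hence $\psi=\Psi(x)$, where $x:=1/z$ and $\Psi$ is a polynomial of degree $j$. Its leading coefficient $\chi(0)$ is positive under the assumption of (ii). In the variable $x$, equation \eqref{psi} is
\begin{equation}\label{Psi}
x^2\Psi''+\bigl(1+(1-c)x\bigr)\Psi'+j(c-j)\Psi=0,
\end{equation}
and the integral in (ii) is a positive multiple of
\begin{equation}\label{Q}
\int_0^\infty x^{-c-1}e^{-1/x}\Psi^3(x)\,dx.
\end{equation}
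This is $+\infty$ if $c\le3j$. If $c>3j$, it is positive by Proposition \ref{poly} below.
\end{proof}

\section{Appendix: A cubic integral}

The function $z^j\Psi(1/z)$ is a multiple of a generalized Laguerre polynomial, and the next proposition is equivalent to the positivity assertion in the appendix of \cite{PQ}. The proof given there expands the integral into alternating binomial sums. Ours uses a recurrence with nonnegative coefficients, a familiar strategy for integrals of products of orthogonal polynomials, cf.\ \cite{Askey}.

\begin{proposition}\label{poly}
Let $j\ge1$ be an integer and $c>3j$. If $\Psi$ is a polynomial solution of \eqref{Psi} of degree $j$ with positive leading coefficient, then the integral \eqref{Q} is positive.
\end{proposition}

\begin{proof}
Write $\sigma(x):=x^{-c-1}e^{-1/x}$ and $\Psi_k:=\Psi^{(k)}$. Differentiating \eqref{Psi} $k$ times and multiplying by $x^{2k}\sigma$, we get
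\begin{equation}\label{ladder}
\lambda_kx^{2k}\sigma\Psi_k=-(x^{2k+2}\sigma\Psi_{k+1})',\qquad \lambda_k:=(j-k)(c-j-k).
\end{equation}
Note that $\lambda_k>0$ for $0\le k<j$. For integers $k,l,n\ge0$, define
\[
I(k,l,n):=\int_0^\infty\sigma\,x^{k+l+n}\Psi_k\Psi_l\Psi_n\,dx.
\]
These integrals converge because $c>3j$. They are symmetric in $k,l,n$ and vanish if an index exceeds $j$. Multiply \eqref{ladder} by $x^{l+n-k}\Psi_l\Psi_n$ and integrate by parts. The boundary terms are exponentially small as $x\to0$ and are $O(x^{3j-c})$ as $x\to\infty$. Thus
\begin{equation}\label{rec}
\begin{split}
\lambda_kI(k,l,n)={}&(l+n-k)\,I(k+1,l,n)\\
&+I(k+1,l+1,n)+I(k+1,l,n+1).
\end{split}
\end{equation}

We show that $I(k,l,n)>0$ for all $k,l,n\in\{0,\dots,j\}$, by descending induction on $k+l+n$. Since $\Psi_j$ is a positive constant, $I(j,j,j)>0$. For any other triple we may assume that $k\le l\le n$, and then $k<j$. By the induction hypothesis, all three terms on the right of \eqref{rec} are nonnegative. The first is positive if $n>0$. If $n=0$, the second is $I(1,1,0)>0$. This completes the induction, and \eqref{Q} equals $I(0,0,0)$.
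\end{proof}

\end{document}
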